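\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheoremstyle{maintheorem}{}{}{\itshape}{}{\bfseries}{}{.5em}{#1 \thmnote{#3}.}
\theoremstyle{maintheorem}
\newtheorem*{mainthm}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ib}{\overline{\mathcal{I}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\rank}{rank}
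\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A unimodular basis for the integral polytope group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a basis of unimodular simplices for the Grothendieck group of integral polytopes in $\R^n$, compatible with dimension and with all rational subspaces. It is the degree one part of a monomial basis for the whole ring of integral polytopes. We also determine all relations between unimodular simplices, in the group and in the ring. Finally, we prove that no basis of polytopes is closed under taking faces if $n\geq3$, or invariant under $\GL_n(\Z)$ if $n\geq 2$.
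\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $H=\Z^n$. The \emph{integral polytope group} $\P(H)$ consists of formal differences of polytopes with vertices in $H$, added by Minkowski sum. We write $\P_T(H)$ for its quotient by translations. These groups receive polytope invariants of groups and manifolds, such as the $L^2$-torsion polytope of Friedl--L\"uck \cite{FL}.

Funke \cite{Fun} constructed a basis of $\P_T(H)$ which restricts to a basis of $\P_T(G)$ for every direct summand $G\subseteq H$ and respects the filtration by dimension. Its members are iterated shadows of segments. Already for $n=2$ they include right triangles of arbitrarily large area.

The simplest integral polytopes are the \emph{unimodular simplices}, whose edge vectors at a vertex are part of a basis of $H$. Up to lattice symmetries there is exactly one in each dimension. By a theorem of Betke--Kneser \cite{BK} they generate $\P_T(H)$, but a generating set of a free-abelian group need not contain a basis. We show that this one does, and we determine the relations it satisfies.

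\subsection{Connections to valuations and Steinberg modules}
The indicator functions $[P]$ of integral polytopes span a ring $\I(H)$ with $[P]\cdot[Q]=[P+Q]$, see \cite{McM89,PK}. By \cite{McM09}, valuations on integral polytopes are the same as additive maps on $\I(H)$. Let $\I_T(H)$ be its quotient by translations and $J_T$ the augmentation ideal. Then $\P_T(H)\cong J_T/J_T^2$. After tensoring with $\Q$, the graded ring $\bigoplus_k J_T^k/J_T^{k+1}$ is the direct limit of the Chow rings of toric varieties \cite{FS}; see also \cite{Mor}. It is therefore natural to ask for a basis in every degree.

Several earlier results are close to ours. For $n=2$, Freyer--Ludwig--Rubey \cite{FLR} use flips of triangulations to decide which equivariant functions on unimodular triangles extend to simple valuations. Khovanski\u{\i}--Kiritchenko--Timorin \cite{KKT} describe the simple translation invariant valuations on rational polytopes through Hadwiger's flag invariants and their relations. For polytopes subordinate to one fixed fan, bases under Minkowski sum are known in many cases, for instance for generalized permutahedra \cite{ABD} and for barycentric subdivisions \cite{BC}.

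The linear analogue of our problem concerns the Steinberg module of $\GL_n(\Z)$. It is generated by unimodular apartments \cite{AR}, and Bykovski\u{\i} \cite{Byk} found the relations; see \cite{CP} for another proof and \cite{Xu} for restricted variants. We borrow from this theory the use of symbols and of induction on a height. We detect linear independence with flag invariants, by a triangularity argument of the kind used for broken circuit bases \cite{Bjo}.

\subsection{Results}
A subgroup of $H$ is \emph{pure} if it is a direct summand. Let $\P_T^m(G)\subseteq\P_T(G)$ be generated by the polytopes of dimension at most $m$. Our main result strengthens the main theorem of \cite{Fun}.

\begin{mainthm}[\ref{thm:main} (Unimodular basis)]
There are sets $\B_1\subseteq\dots\subseteq\B_n\subseteq\P_T(H)$ such that $\B_m\setminus\B_{m-1}$ consists of unimodular $m$-simplices and $\B_m\cap\P_T(G)$ is a basis for $\P^m_T(G)$, for all pure $G\subseteq H$ and all $m$. In particular, $\P_T(H)$ has a basis of unimodular simplices.
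\end{mainthm}

The sets are given by a recursion resembling the Euclidean algorithm. The same recursion handles all degrees, even before dividing by translations. The resulting bases are indexed by combinatorial data $\theta$ which we call \emph{towers}. A tower has a length $\ell(\theta)$ and determines a unimodular simplex $\Delta_\theta$. It also determines a product $M_\theta$ of $\ell(\theta)$ factors $[B]-1$ with $B\in\B_n$.

\begin{mainthm}[\ref{thm:ring} (Bases in all degrees)]
The simplices $[\Delta_\theta]$ form a basis for $\I(H)$ over the group ring $\Z[H]$, and so do the monomials $M_\theta$. The $M_\theta$ of length $k$ form a $\Z$-basis for $J_T^k/J_T^{k+1}$.
\end{mainthm}

The bases depend on choices. Our proof also gives a description that does not.

\begin{mainthm}[\ref{thm:pres} (Presentations)]
All additive relations between unimodular simplices in $\I(H)$ follow from flipping the diagonal of a unit parallelogram. All relations between their translation classes in $\P_T(H)$ follow from the staircase triangulations of products of two simplices.
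\end{mainthm}

This extends the planar criterion of \cite{FLR} to all dimensions and all valuations. Lastly, two natural further requirements on a basis cannot be met, even if arbitrary polytopes are allowed.

\begin{mainthm}[\ref{thm:limits}]
Let $\B$ be a basis for $\P_T(\Z^n)$ consisting of polytopes. If $n\geq3$, then $\B$ is not closed under taking faces of positive dimension. If $n\geq2$, then $\B$ is not invariant under $\GL_n(\Z)$.
\end{mainthm}

\tableofcontents

\section{Preliminaries on the polytope group}

A \emph{lattice} is a finitely generated free-abelian group. A \emph{polytope in} a lattice $H$ is the convex hull in $H\otimes\R$ of a non-empty finite subset of $H$. Its \emph{direction} $D(P)$ is the smallest pure subgroup containing all differences of its vertices. For $\phi\in\Hom(H,\R)$, let $F_\phi(P)$ be the face on which $\phi$ is maximal. Then $F_\phi(P+Q)=F_\phi(P)+F_\phi(Q)$. Every pure $G\subseteq H$ is the kernel of some $\phi$, and for this $\phi$ we have $D(F_\phi(P))\subseteq G$.

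An \emph{affine lattice} $A$ is a set on which a lattice acts simply transitively. An \emph{affine basis} of $A$ is the ordered vertex set of a full-dimensional unimodular simplex. The \emph{homogenization} $\widehat A$ is the lattice containing $A$ as the fibre over $1$ of a surjection $\widehat A\to\Z$. Affine bases of $A$ are exactly the bases of $\widehat A$ contained in $A$.

Let $\I(H)$ be the group of functions on $H\otimes\R$ generated by the indicator functions $[P]$ of polytopes in $H$. We use the following standard facts, see \cite{McM89,PK}. The rule $[P]\cdot[Q]=[P+Q]$ makes $\I(H)$ a commutative ring. The rules $\chi([P])=1$ and $F_\phi([P])=[F_\phi(P)]$ define ring homomorphisms $\chi\colon\I(H)\to\Z$ and $F_\phi\colon\I(H)\to\I(H)$.

The points $t^p=[\{p\}]$ span the group ring $\Z[H]\subseteq\I(H)$, which is fixed by every $F_\phi$. Put
\[J=\ker\chi,\qquad \m=J\cap\Z[H],\qquad \I_T(H)=\I(H)/\m\,\I(H),\]
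and let $J_T$ be the image of $J$ in $\I_T(H)$.

\begin{lem}\label{lem:degree one}
The rule $[P]\mapsto P$ defines an additive map $\I(H)\to\P(H)$, which induces an isomorphism $J_T/J_T^2\cong\P_T(H)$.
\end{lem}
\begin{proof}
Suppose $\sum c_i[P_i]=0$. If $\phi$ is injective on $H$, then $F_\phi(P_i)$ is a point $v_i$ and $\sum c_it^{v_i}=0$. Hence $\sum c_i\max\phi(P_i)=\phi(\sum c_iv_i)=0$. Such $\phi$ are dense, and a polytope is determined by its support function. So $\sum c_iP_i=0$ in $\P(H)$. The identity
\[([P]-1)([Q]-1)=([P+Q]-1)-([P]-1)-([Q]-1)\]
shows that the map kills $J^2$. It also shows that $P\mapsto[P]-1$ is a homomorphism $\P_T(H)\to J_T/J_T^2$, and this is the required inverse.
\end{proof}

Let $\Ib(H)$ be the quotient of $\I(H)$ by the subgroup generated by polytopes of dimension less than $\rank H$. In $\Ib(H)$, a triangulated polytope is the sum of its full-dimensional simplices. We recall the proof of the following fact.

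\begin{lem}[Betke--Kneser]\label{lem:BK}
The group $\Ib(H)$ is generated by unimodular simplices.
\end{lem}
\begin{proof}
It is generated by simplices. Let $\Delta=\hull(p_0,\dots,p_n)$ be full-dimensional and not unimodular. Then some $p\in H$ has barycentric coordinates $\lambda_i$ which are not all integers. Their fractional parts sum to an integer $s\geq1$, and more than $s$ of them are non-zero. Subtracting $1$ from $s-1$ non-zero fractional parts, we obtain a point $p\in H$ with all $|\lambda_i|<1$. Let $\Delta_i$ arise from $\Delta$ by replacing $p_i$ with $p$. The two triangulations of the configuration $p,p_0,\dots,p_n$ give $[\Delta]=\sum_i\sgn(\lambda_i)[\Delta_i]$ in $\Ib(H)$. Each $\Delta_i$ has smaller volume than $\Delta$, so we conclude by induction.
\end{proof}

\section{Geometric tools}

\subsection{Flips and staircases}
Suppose that $a,b,c$ and the members of a possibly empty tuple $Y$ are the vertices of a unimodular simplex. Put $d=b+c-a$. Cutting $\hull(a,b,c,d,Y)$ along either diagonal of the parallelogram gives the \emph{flip relation}
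\begin{equation}\label{eq:flip}
[abcY]+[bcdY]-[bcY]=[abdY]+[acdY]-[adY]
\end{equation}
in $\I(H)$. Here each simplex is denoted by its vertices.

Two unimodular simplices $\Delta=\hull(p_0,\dots,p_k)$ and $\Delta'=\hull(q_0,\dots,q_l)$ are \emph{transverse} if the vectors $p_i-p_0$ and $q_j-q_0$ with $i,j\geq1$ together are part of a basis. Let $\gamma$ be a path from $(0,0)$ to $(k,l)$ with $|\gamma|$ steps of the form $(1,0)$, $(0,1)$ or $(1,1)$. Put
\[\Delta_\gamma=\hull\{p_i+q_j\mid (i,j)\in\gamma\}.\]
The paths without diagonal steps give the maximal simplices of the staircase triangulation of $\Delta+\Delta'$, and these are unimodular. The $\Delta_\gamma$ for all $\gamma$ are precisely the simplices of this triangulation not contained in the boundary. Inclusion--exclusion and Lemma \ref{lem:degree one} give the \emph{staircase relation}
\begin{equation}\label{eq:stair}
\Delta+\Delta'=\sum_\gamma(-1)^{k+l-|\gamma|}\Delta_\gamma\qquad\text{in }\P(H).
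\end{equation}

\subsection{Flags and residues}
A \emph{flag} in a lattice $\Lambda$ of rank $m$ is a chain $f=(f_0\subseteq\dots\subseteq f_m)$ of pure subgroups with $\rank f_i=i$. Let $\Fl(\Lambda)$ be the free-abelian group on the flags. An ordered basis $x$ defines the \emph{apartment}
\[\ap(x)=\sum_{\pi}\sgn(\pi)\,f^\pi\in\Fl(\Lambda),\qquad f^\pi_i=\Z x_{\pi(1)}+\dots+\Z x_{\pi(i)},\]
where $\pi$ runs over all permutations. For an affine basis $\sigma$ of $A$ we obtain $\ap(\sigma)\in\Fl(\widehat A)$.

For pure $W\subseteq\Lambda$, the \emph{residue} $r_W\colon\Fl(\Lambda)\to\Fl(W)\otimes\Fl(\Lambda/W)$ splits a flag at $W$ if $W$ occurs in it, and kills all other flags. Thus $r_W\ap(x)=0$ unless $W$ is spanned by some members of $x$. If $x=(y,z)$ with $y$ a basis of $W$, then $r_W\ap(x)=\ap(y)\otimes\ap(\bar z)$.

If $\Lambda=K\oplus K'$, the \emph{shuffle product} $\Fl(K)\otimes\Fl(K')\to\Fl(\Lambda)$ sends $f\otimes f'$ to a signed sum of flags. There is one flag $(f_i\oplus f'_j)_{(i,j)\in\gamma}$ for each path $\gamma$ without diagonal steps, and its sign is that of the corresponding shuffle. We have $\ap(y)\cdot\ap(z)=\ap(y,z)$.

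\subsection{Flag maps}
Let $G\subseteq H$ be pure of rank $m$. Fix an orientation of $G$ and a functional $\phi\in\Hom(H,\R)$ with kernel $G$. For a polytope $P$ in $H$ define
\[\beta_G(P)=\sum\pm\, t^v\otimes\big(D(Q_0)\subseteq\dots\subseteq D(Q_m)\big)\in\Z[H]\otimes\Fl(G).\]
The sum runs over all chains of faces $\{v\}=Q_0\subseteq\dots\subseteq Q_m=F_\phi(P)$ with $\dim Q_i=i$. The sign is the orientation of $(q_1-v,\dots,q_m-v)$ for $q_i\in Q_i\setminus Q_{i-1}$.

\begin{lem}[Flag map]\label{lem:beta}
The map $\beta_G$ extends to a $\Z[H]$-linear map on $\I(H)$ with the following properties.
\begin{enumerate}
\item $\beta_G(J^j)\subseteq\m^j\otimes\Fl(G)$ for all $j$.
\item $\beta_G(P)=0$ unless $G\subseteq D(P)$.
\item Suppose that the edge vectors at each vertex $v$ of $P$ form a basis $x_v$ of $G$. Then $\beta_G(P)=\sum_vt^v\otimes c_v$, where $c_v=\sgn(x_v)\ap(x_v)$ and $\sgn$ denotes the orientation.
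\item Let $\sigma$ be an affine basis of a coset $A$ of $G$. For $v\in A$, identify $t^v\otimes f$ with the flag in $\widehat A$ formed by $0$ and the homogenizations of the $v+f_i$. Then $\beta_G(\hull\sigma)=\pm\ap(\sigma)$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (2), (3) and (4) are read off from the definition.

Fix a flag $f$ and a positively oriented basis $g$ of $G$ with $g_i\in f_i$. Choose functionals $\phi_i$ on $H$ with $\phi_i(f_{i-1})=0$ and $\phi_i(g_i)>0$. We claim that the coefficient of $f$ in $\beta_G(P)$ is
\begin{equation}\label{eq:beta}
(F_{-\phi_1}-F_{\phi_1})\circ\dots\circ(F_{-\phi_m}-F_{\phi_m})\circ F_\phi\,([P]).
\end{equation}
Indeed, if $D(Q)\subseteq f_i$, then the faces $F_{\mp\phi_i}(Q)$ have direction in $f_{i-1}$. If $\dim Q<i$, they coincide or both have dimension less than $i-1$. By induction on $i$, such a $Q$ contributes zero. If $\dim Q=i$, those of the two faces that have dimension $i-1$ are exactly the facets of $Q$ with direction $f_{i-1}$, and they appear with the prescribed signs. This proves the claim.

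After expanding, \eqref{eq:beta} is a signed sum of $\Z[H]$-algebra homomorphisms $\I(H)\to\Z[H]$. Each sends polytopes to points, and hence $J$ to $\m$. This gives the extension and part (1).
\end{proof}

\section{A unimodular basis for the integral polytope group}

We construct bases for two kinds of groups at once, one generated by simplices and the other by bases of a lattice that avoid a given subgroup. Both groups are defined by generators and relations, so that the same argument will also yield the presentations.

\subsection{Simplices and frames}\label{sec:constr}
All symbols $\langle z_1,\dots,z_r\rangle$ below are alternating in their entries. We put
\[\partial(z_0,\dots,z_r)=\sum_i(-1)^i\langle z_0,\dots,\widehat{z_i},\dots,z_r\rangle,\]
where a symbol with dependent entries is read as zero. Reordering the entries changes this expression at most by a sign.

\begin{dfn}
For an affine lattice $A$, the group $S(A)$ has a generator $\langle\sigma\rangle$ for each affine basis $\sigma$, and the relations
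\begin{equation}\tag{S}
\partial(p,p+x,q,q+x,Y)=0\quad\text{if $(p,p+x,q,Y)$ is an affine basis.}
\end{equation}
\end{dfn}

If each symbol is multiplied by its orientation, then (S) becomes the flip relation \eqref{eq:flip} without its two terms of smaller dimension. For a lattice $G$ we therefore have a homomorphism
\begin{equation}\label{eq:S to I}
S(G)\to\Ib(G),\qquad\langle\sigma\rangle\mapsto\sgn(\sigma)[\hull\sigma],
\end{equation}
which is onto by Lemma \ref{lem:BK}.

\begin{dfn}
A \emph{height datum} $(\Lambda,h,d)$ consists of a lattice $\Lambda$, an integer $d\geq0$, and a homomorphism $h\colon\Lambda\to\Z$ which is onto if $\Lambda\neq0$. We call $h$ the \emph{height} and put $N=h^{-1}(d\Z)$. A \emph{frame} is an ordered basis of $\Lambda$ with no member in $N$.

The group $C(\Lambda,h,d)$ has a generator $\langle x\rangle$ for each frame $x$. A symbol does not change when an entry is negated. The other relations are
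\begin{align}
\partial(a,b,a+b,Y)&=0&&\text{if $(a,b,Y)$ is a basis,}\tag{C1}\\
\partial(a,a+x,b,b+x,Y)&=0&&\text{if $(a,b,x,Y)$ is a basis and $x\in N$,}\tag{C2}
\end{align}
imposed whenever no entry of the tuple on the left lies in $N$. For $1\leq E\leq\infty$ we define $C_E(\Lambda,h,d)$ in the same way, allowing only entries with $|h|\leq E$.
\end{dfn}

Let $W\subseteq\Lambda$ be pure with $h(W)=e\Z$, where $e>0$ and $e\notin d\Z$. We call such a $W$ \emph{admissible}. The set $A_W=\{w\in W\mid h(w)=e\}$ is an affine lattice with homogenization $W$.

Let $N_W$ be the image of $\ker h$ in $\Lambda/W$. The quotient of $\Lambda/W$ by $N_W$ is $\Z/e$. By the elementary divisor theorem we can choose a height datum $(\Lambda/W,h_W,e)$ with $N_W=h_W^{-1}(e\Z)$.

Call $y\in\Lambda$ \emph{low} if $|h(y)|<e$ and $y\notin N$. A low vector has non-zero height, so its image is not in $N_W$. Conversely, a vector outside $N_W$ has lifts of heights $r$ and $r-e$ for some $0<r<e$. At least one of these two heights is not in $d\Z$. Hence the vector has a low lift.

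\begin{constr}\label{constr}
We define a family $\cT(\Lambda,h,d)$ of frames for each height datum, and a family $\cS_0(G)$ of affine bases starting with $0$ for each lattice $G$. For an affine lattice $A$ over $G$ we put
\[\cS(A)=(a+\sigma\mid a\in A,\ \sigma\in\cS_0(G)).\]
In rank zero, $\cT$ consists of the empty frame and $\cS_0$ of the point $0$. In positive rank we proceed as follows.
\begin{enumerate}
\item The family $\cT(\Lambda,h,d)$ consists of the frames $(\sigma,\widetilde\tau)$, where
\[W\text{ is admissible},\qquad\sigma\in\cS(A_W),\qquad\tau\in\cT(\Lambda/W,h_W,e),\]
and $\widetilde\tau$ is a fixed choice of low lifts of the members of $\tau$. We say that such a frame is \emph{built from} $W$. If $d=0$, we choose lifts of positive height.
\item Choose a surjection $h\colon G\to\Z$. For each pure $K\subseteq\ker h$, choose a complement $K'$ of $K$ in $G$. The family $\cS_0(G)$ consists of the affine bases $(\sigma,\tau)$, where
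\[K\subseteq\ker h\text{ is pure},\qquad\sigma\in\cS_0(K),\qquad\tau\in\cT(K',h|_{K'},0).\]
\end{enumerate}
In rank $m$, step (1) uses only families of smaller rank. Step (2) uses $\cS_0$ in smaller rank and $\cT$ in rank at most $m$. So the recursion is well-founded, and we will prove statements by induction in the same order.
\end{constr}

The \emph{type} of a non-empty frame is $(e,k)$, where $e$ is the maximum of $|h|$ on its members and $k$ is the number of members attaining it. The \emph{type} of an affine basis of $G\neq0$ is $(w,k)$, where $w$ is the difference between its largest and smallest height and $k$ is the number of its lowest points. Types are ordered lexicographically.

\subsection{The induction step: Straightening}

\begin{prop}[Straightening]\label{prop:span}
\begin{enumerate}
\item Each generator of $C_E(\Lambda,h,d)$ is an integral combination of members of $\cT(\Lambda,h,d)$ of at most the same type.
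\item Each generator of $S(G)$ is an integral combination of members of $\cS(G)$ of at most the same type.
\end{enumerate}
\end{prop}

In rank zero the assertion is just that the unique generator belongs to the family.

\begin{proof}
We use the induction of Construction \ref{constr}, and inside each step an induction on the type.

\medskip
(1) Consider a frame of type $(e,k)$, and let $C'\subseteq C_E(\Lambda,h,d)$ be generated by the frames of smaller type. After changing signs and reordering, the frame consists of $k$ vectors of height $e$ followed by low vectors. The first $k$ vectors span an admissible subgroup $W$.

\smallskip
\emph{Claim:} Choosing low lifts defines a homomorphism
\[\mu\colon S(A_W)\otimes C(\Lambda/W,h_W,e)\to C_E(\Lambda,h,d)/C',\qquad\langle\sigma\rangle\otimes\langle\tau\rangle\mapsto\langle\sigma,\widetilde\tau\rangle,\]
which does not depend on the lifts.
\smallskip

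The claim finishes the step. Indeed, the given frame lies in the image of $\mu$. By induction on the rank, this image is generated by the members of $\cT(\Lambda,h,d)$ built from $W$, and they have type $(e,k)$.

To prove the claim we use the following observation. If a tuple consists of $\sigma$ and some low vectors, then every term of $\partial$ that omits a member of $\sigma$ lies in $C'$. In the relations below we display only the entries that matter.

\smallskip
\emph{Independence of the lifts.} Let $y$ be one of the lifts, let $u,u'\in\sigma$ be distinct, and put $x=u'-u$. Relation (C2) for $(u,u',y,y+x)$ shows that replacing $y$ by $y+x$ does not change the symbol modulo $C'$. These $x$ generate $W\cap\ker h$. So any two low lifts of equal height give the same class.

If low lifts $y,y'$ of one vector have different heights, we may assume $h(y')=h(y)+e$. Then $y+u$ is low, as it has the same height as $y'$. Relation (C1) for $(u,y,y+u)$ allows us to replace $y$ by $y+u$.

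It follows that $\mu$ respects negation of entries of $\tau$. It is clearly alternating in $\sigma$ and in $\tau$.

\smallskip
\emph{Relations \textup{(S)} and \textup{(C2)}.} A relation (S) in $A_W$ becomes a relation (C2) in $\Lambda$, because its vector $x$ lies in $\ker h$. Given a relation (C2) in $\Lambda/W$, lift its vector in $N_W$ to $x\in\ker h$ and choose low lifts $a,b$ of the other two. Then $a+x$ and $b+x$ are low, and we obtain a relation (C2) in $\Lambda$.

\smallskip
\emph{Relation \textup{(C1)}.} After a change of sign, such a relation in $\Lambda/W$ involves three vectors $\bar a,\bar b,\bar c\notin N_W$ with sum zero. Their heights are defined modulo $e$. The representatives in $\{1,\dots,e-1\}$ sum to $e$ or $2e$. Negating all three vectors if necessary, we may assume that the sum is $e$.

Fix $u\in\sigma$. We can then find lifts $a,b,c$ with heights strictly between $0$ and $e$ and with $a+b+c=u$. The heights of $u-a$, $u-b$ and $u-c$ lie in the same range. Recall that $u\notin N$. After permuting $a,b,c$, one of three cases occurs.
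\begin{enumerate}
\item[(i)] $a,b,a+b\notin N$. Use (C1) for $(a,b,a+b)$.
\item[(ii)] $a,b\notin N$ and $a+b\in N$. Then $c\notin N$. Use (C2) with $x=a+b$ for
\[(c,\ c+x,\ -b,\ -b+x)=(c,\ u,\ -b,\ a).\]
\item[(iii)] $a,b\in N$. Then $c,u-a,u-b\notin N$. Use (C2) with $x=a$ for
\[(c,\ c+x,\ u-a,\ u-a+x)=(c,\ u-b,\ u-a,\ u).\]
\end{enumerate}
In (ii) and (iii) the displayed vectors span the same subgroup as $u,a,b$, so the basis condition in (C2) holds. In each case we obtain a relation $\partial(\sigma,z_1,z_2,z_3,Y)=0$, where the $z_i$ are low lifts of $\pm\bar a,\pm\bar b,\pm\bar c$ and $Y$ consists of low lifts of the remaining entries. By the observation, this says modulo $C'$ that $\mu$ kills the given relation. The claim is proved.

\medskip
(2) Consider an affine basis of type $(w,k)$, and let $S'\subseteq S(G)$ be generated by those of smaller type. Its lowest points form an affine basis of a coset $A$ of a pure subgroup $K\subseteq\ker h$. Fix $o\in A$. Negating entries, we write every generator of $C_w(K',h|_{K'},0)$ with positive heights. We claim that
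\[\mu\colon S(A)\otimes C_w(K',h|_{K'},0)\to S(G)/S',\qquad\langle\sigma\rangle\otimes\langle\tau\rangle\mapsto\langle\sigma,o+\tau\rangle\]
is well-defined.

Suppose a tuple consists of $\sigma$ and points lying between $1$ and $w$ units above $A$. Then every term of $\partial$ that omits a point of $\sigma$ lies in $S'$. Indeed, such a term has smaller width if $k=1$. If $k>1$, it has width at most $w$ and only $k-1$ lowest points.

For distinct $u,u'\in\sigma$ and an upper point $p$, apply (S) to $(u,u',p,p+u'-u)$. It shows that modulo $S'$ the symbol depends on $p$ only through its class modulo $K$. In particular, the choice of $o$ is irrelevant and the given affine basis lies in the image of $\mu$.

A relation (S) in $A$ gives a relation (S) in $G$. A relation (C2) can be written with positive heights, since a pair $(a,a+x)$ may be replaced by $(-a-x,-a)$. It then also gives a relation (S). Up to signs and order, a relation (C1) involves $a,b,a+b$ with positive heights. Choose $o\in\sigma$ and apply (S) to $(o,o+a,o+b,o+a+b)$. The term omitting $o$ lies in $S'$, and the other three terms are the image of (C1). So $\mu$ is well-defined.

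By induction and part (1), the image of $\mu$ is generated by the elements $\mu(\langle a+\sigma\rangle\otimes\langle\tau\rangle)$, where $a\in A$, $\sigma\in\cS_0(K)$, and $\tau\in\cT(K',h|_{K'},0)$ has heights at most $w$. Taking $o=a$, we see that these are members of $\cS(G)$ of type at most $(w,k)$.
\end{proof}

\subsection{Linear independence}

\begin{prop}\label{prop:indep}
The apartments of the members of $\cT(\Lambda,h,d)$ are linearly independent, and so are those of the members of $\cS(G)$.

More precisely, take a non-empty finite subfamily of $\cT(\Lambda,h,d)$ with $\Lambda\neq0$, and suppose that a member of maximal type is built from $W$. Then $r_W\ap(x)=0$ for all members $x$ of the subfamily not built from $W$, and the remaining $r_W\ap(x)$ are linearly independent.
\end{prop}
\begin{proof}
We again follow the induction of Construction \ref{constr}. Rank zero is trivial.

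Let $(e,k)$ be the maximal type in the subfamily. If $r_W\ap(x)\neq0$, then $W$ is spanned by $k$ members of $x$. Their heights are non-zero multiples of $e$. By maximality, $x$ has type $(e,k)$ and is built from $W$. For such $x=(\sigma,\widetilde\tau)$ we have $r_W\ap(x)=\ap(\sigma)\otimes\ap(\tau)$. These elements are independent by induction. This proves the statements about $\cT$.

Now suppose that there is a non-trivial relation for $\cS(G)$. Among the members with non-zero coefficient, choose one whose lowest points are as low as possible and, subject to this, as numerous as possible. Let $A$ be the affine lattice they span, a coset of $K\subseteq\ker h$. By the choice of $A$, the residue at $\widehat A$ kills all members in the relation except those whose lowest points span $A$. The latter have the form $a+(\sigma,\tau)$ with $a\in A$, $\sigma\in\cS_0(K)$ and $\tau\in\cT(K',h|_{K'},0)$. Under $\widehat G/\widehat A\cong K'$, their residues are $\ap(a+\sigma)\otimes\ap(\tau)$. These are independent by induction, a contradiction.
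\end{proof}

\begin{cor}\label{cor:simple}
The map \eqref{eq:S to I} is an isomorphism, and $\cS(G)$ gives a basis for $\Ib(G)$.
\end{cor}
\begin{proof}
The map is onto, and $\cS(G)$ generates $S(G)$ by Proposition \ref{prop:span}. By Lemma \ref{lem:beta}, the map $\beta_G$ factors through $\Ib(G)$ and sends the members of $\cS(G)$ to their apartments, up to sign. Now apply Proposition \ref{prop:indep}.
\end{proof}

\subsection{Towers}
From now on $H=\Z^n$, and we make our choices coherently. For pure $G\neq0$, take the last coordinate function that does not vanish on $G$. Divide it by a positive integer to obtain a surjection $h_G\colon G\to\Z$. Fix one family $\cT(G)=\cT(G,h_G,0)$. Also fix a complement $K'$ in $G$ for each pure $K\subseteq\ker h_G$. Then $K'$ is pure in $H$ and $h_{K'}=h_G|_{K'}$. We may therefore use $h_G$, $\cS_0(K)$ and $\cT(K')$ in the construction of $\cS_0(G)$.

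For $\tau\in\cT(G)$, put $\Delta_\tau=\hull(0,\tau)$. This is a unimodular simplex with direction $G$, and $0$ is its unique lowest vertex. Define
\[\B_m=\{\Delta_\tau\mid\tau\in\cT(G),\ G\subseteq H\text{ pure},\ 1\leq\rank G\leq m\}.\]

\begin{dfn}
A \emph{tower} $\theta$ of length $\ell(\theta)=\ell\geq0$ consists of
\begin{enumerate}
\item pure subgroups $0=G_0\subsetneq G_1\subsetneq\dots\subsetneq G_\ell$ with $G_{i-1}\subseteq\ker h_{G_i}$;
\item frames $\tau_i\in\cT(K_i)$, where $K_i$ is the chosen complement of $G_{i-1}$ in $G_i$.
\end{enumerate}
We put $G_\theta=G_\ell$ and
\[\Delta_\theta=\hull(0,\tau_1,\dots,\tau_\ell),\qquad Q_\theta=\Delta_{\tau_1}+\dots+\Delta_{\tau_\ell},\qquad M_\theta=\prod_{i=1}^\ell([\Delta_{\tau_i}]-1).\]
If $\ell\geq1$, we write $\theta=(\theta',\tau)$, where $\tau=\tau_\ell$ and $\theta'$ is the tower formed by the first $\ell-1$ steps.
\end{dfn}

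Unwinding the recursion, $\cS_0(G)$ consists of the vertex sets of the $\Delta_\theta$ with $G_\theta=G$. The towers of length one correspond to the members of $\B_n$.

\begin{lem}\label{lem:products}
The $Q_\theta$ with $G_\theta=G$ generate $\Ib(G)$ as a $\Z[G]$-module.
\end{lem}
\begin{proof}
We use induction on the rank of $G$, the case $G=0$ being clear. Let $U$ be the submodule in question. We show by induction on the type that $U$ contains every full-dimensional unimodular simplex. By Proposition \ref{prop:span} it suffices to treat $\hull(\sigma,\tau)$ with $\sigma\in\cS_0(K)$ and $\tau\in\cT(K')$.

Order the vertices of $\hull\sigma$ with $0$ last and those of $\Delta_\tau$ with $0$ first. In the staircase triangulation of $\hull\sigma+\Delta_\tau$, one maximal simplex is $\hull(\sigma,\tau)$. The others have the same width and fewer lowest vertices, so they lie in $U$.

It remains to see that $\hull\sigma+\Delta_\tau$ lies in $U$. Multiplication by $[\Delta_\tau]$ induces a $\Z[K]$-linear map $\Ib(K)\to\Ib(G)$ that sends $Q_{\theta'}$ to $Q_{(\theta',\tau)}$. By induction on the rank, its image lies in $U$.
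\end{proof}

We next compute the leading terms of the $\beta_G(Q_\theta)$. Recall that $\bigcap_j\m^j=0$ and that $\bigoplus_j\m^j/\m^{j+1}$ is the symmetric algebra $\Sym(H)$, with $t^p-1$ corresponding to $p$.

Let $\tau\in\cT(G)$. In the notation of Lemma \ref{lem:beta}, we have $\beta_G(\Delta_\tau)=\sum_vt^v\otimes c_v$. The coefficient of a flag $f$ in this sum is either $0$ or $\pm(t^v-t^{v'})$, where $v,v'$ are the ends of the edge with direction $f_1$. In particular $\sum_vc_v=0$. The class of $\beta_G(\Delta_\tau)$ modulo $\m^2$ is $b_\tau=\sum_vv\otimes c_v$. We also put
\[\psi_\tau=\sum_vh_G(v)\,c_v\in\Fl(G).\]

\begin{lem}\label{lem:psi}
Every flag $f$ occurring in $\psi_\tau$ satisfies $h_G(f_1)\neq0$. The $\psi_\tau$ for $\tau\in\cT(G)$ are linearly independent.
\end{lem}
\begin{proof}
The first statement follows from the description of the coefficients just given.

For the second, take a non-empty finite subfamily of $\cT(G)$ in which a member of maximal type $(e,k)$ is built from $W$. For every $\tau$ in the subfamily write $\psi_\tau=\sum_v(h_G(v)-e)\,c_v$. Vertices of height $e$ do not contribute. If $0<h_G(v)<e$, then all edge vectors at $v$ satisfy $|h_G|<e$. No subset of them spans $W$, since $h_G(W)=e\Z$. So $r_W(c_v)=0$. Only the vertex $0$ remains, and
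\[r_W(\psi_\tau)=\pm e\cdot r_W\ap(\tau).\]
By Proposition \ref{prop:indep}, there is no relation in which all members of the subfamily have non-zero coefficient.
\end{proof}

Let $\theta$ be a tower of length $\ell$ with $G_\theta=G$. The vertices of $Q_\theta$ are sums of vertices of the $\Delta_{\tau_i}$, and the edge vectors at such a vertex are obtained by concatenation. By Lemma \ref{lem:beta} (3),
\[\beta_G(Q_\theta)=\pm\beta_{K_1}(\Delta_{\tau_1})\cdots\beta_{K_\ell}(\Delta_{\tau_\ell}),\]
where flags are multiplied by the shuffle product. So $\beta_G(Q_\theta)$ lies in $\m^\ell\otimes\Fl(G)$. Its class modulo $\m^{\ell+1}$ is, up to sign,
\[b_\theta=b_{\tau_1}\cdots b_{\tau_\ell}\in\Sym(G)\otimes\Fl(G).\]

\begin{prop}[Leading terms]\label{prop:leading}
For each pure $G$, the $b_\theta$ with $G_\theta=G$ are linearly independent over $\Sym(H)$.
\end{prop}
\begin{proof}
We use induction on the rank of $G$. The case $G=0$ is clear. Since $\Sym(H)$ is free over $\Sym(G)$, it suffices to exclude a non-trivial relation $\sum g_\theta b_\theta=0$ with $g_\theta\in\Sym(G)$.

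Choose $z\in G$ with $h_G(z)=1$, so that $\Sym(G)=\Sym(\ker h_G)[z]$. For $\theta=(\theta',\tau)$, the element $b_{\theta'}$ does not involve $z$. The element $b_\tau$ is $z\otimes\psi_\tau$ plus terms not involving $z$. Let $r$ be the largest degree in $z$ of any $g_\theta$, and let $g'_\theta$ be the coefficient of $z^r$ in $g_\theta$. Comparing coefficients of $z^{r+1}$ gives
\begin{equation}\label{eq:leading}
\sum_{\theta=(\theta',\tau)}g'_\theta\;b_{\theta'}\cdot\psi_\tau=0.
\end{equation}

Choose $K$ maximal among the groups $G_{\theta'}$ with $g'_\theta\neq0$. A flag occurring in $b_{\theta'}\cdot\psi_\tau$ has members $f_i\oplus f'_j$, where $f$ is a flag in $G_{\theta'}$ and $f'$ occurs in $\psi_\tau$. By Lemma \ref{lem:psi}, such a member lies in $\ker h_G$ only if $j=0$. So the flag passes through $K$ only if $K\subseteq G_{\theta'}$. For $g'_\theta\neq0$ this forces $G_{\theta'}=K$, and the shuffle is then the trivial one. Applying $r_K$ to \eqref{eq:leading} yields
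\[\sum_{G_{\theta'}=K,\ \tau\in\cT(K')}g'_{(\theta',\tau)}\;b_{\theta'}\otimes\psi_\tau=0.\]
The $\psi_\tau$ are independent by Lemma \ref{lem:psi}, and the $b_{\theta'}$ are independent by induction. So all these coefficients vanish, contrary to the choice of $K$.
\end{proof}

\subsection{The bases}
We put $\m^j=\Z[H]$ for $j\leq0$.

\begin{thm}[Bases in all degrees]\label{thm:ring}
Let $\theta$ run over all towers.
\begin{enumerate}
\item Each of the families $([\Delta_\theta])$ and $(M_\theta)$ is a basis for the $\Z[H]$-module $\I(H)$.
\item In either basis, the expansion of $[P]$ involves only towers with $G_\theta\subseteq D(P)$.
\item $J^k=\bigoplus_\theta\m^{k-\ell(\theta)}M_\theta$ for all $k\geq0$.
\end{enumerate}
In particular, the $M_\theta$ of length $k$ form a $\Z$-basis for $J_T^k/J_T^{k+1}$.
\end{thm}
\begin{proof}
Translate a polytope $P$ into $G=D(P)$. We have $M_\theta=[Q_\theta]$ in $\Ib(G)$ whenever $G_\theta=G$. By Corollary \ref{cor:simple} and Lemma \ref{lem:products}, either family expresses $[P]$ over $\Z[G]$, up to polytopes in $G$ of smaller dimension. Induction on the dimension shows that both families generate, using only the towers allowed in (2).

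Suppose there is a non-trivial relation between translates of the $[\Delta_\theta]$. Choose $G$ maximal among the groups $G_\theta$ that occur. The map $\beta_G$ kills the terms with $G_\theta\neq G$. It sends the others, up to sign, to the apartments of members of $\cS(A)$ for cosets $A$ of $G$. Different cosets involve different monomials $t^v$. So Proposition \ref{prop:indep} gives a contradiction.

For $0\neq g\in\Z[H]$, let $\ord g$ be the largest $i$ with $g\in\m^i$. Consider a non-empty finite sum $y=\sum g_\theta M_\theta$ with all $g_\theta\neq0$, and put
\[j=\min_\theta\,(\ord g_\theta+\ell(\theta)).\]
Clearly $y\in J^j$. We claim that $y\notin J^{j+1}$. This implies both the independence of the $M_\theta$ and part (3).

Terms not attaining the minimum lie in $J^{j+1}$, so we may discard them. Choose $G$ maximal among the remaining $G_\theta$. By Lemma \ref{lem:beta} (2), the element $\beta_G(M_\theta)$ equals $\beta_G(Q_\theta)$ if $G_\theta=G$, and is zero for the other remaining towers. Hence the class of $\beta_G(y)$ modulo $\m^{j+1}$ is
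\[\sum_{G_\theta=G}\pm\,\bar g_\theta\, b_\theta,\]
where $\bar g_\theta\neq0$ is the leading term of $g_\theta$ in $\Sym(H)$. This class is non-zero by Proposition \ref{prop:leading}. Lemma \ref{lem:beta} (1) now gives $y\notin J^{j+1}$.

Finally, reducing modulo $\m$, we see that $J_T^k$ is free-abelian on the $M_\theta$ with $\ell(\theta)\geq k$.
\end{proof}

\begin{thm}[Unimodular basis]\label{thm:main}
The set $\B_m\setminus\B_{m-1}$ consists of unimodular $m$-simplices. For every pure $G\subseteq H$ and $1\leq m\leq n$, the set $\B_m\cap\P_T(G)$ is a basis for $\P_T^m(G)$. In particular, $\B_n$ is a basis for $\P_T(H)$. Together with a basis of $H$, regarded as a set of points, it gives a basis for $\P(H)$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:degree one} and the case $k=1$ of Theorem \ref{thm:ring}, the set $\B_n$ is a basis for $\P_T(H)$. By part (2) of that theorem, the expansion of a polytope $P$ uses only simplices with direction in $D(P)$.

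Consequently, a member of $\B_n$ lies in $\P_T(G)$ exactly if its direction lies in $G$. Those of dimension at most $m$ generate $\P_T^m(G)$. The last statement follows from the exact sequence $0\to H\to\P(H)\to\P_T(H)\to0$.
\end{proof}

\begin{ex}
For $n=2$, the basis consists of the primitive segments and two kinds of triangles. The choice $W=\Z^2$ contributes $\hull(0,(a,1),(a+1,1))$ for $a\in\Z$. For each primitive $v$ with $v_2\geq2$, the choice $W=\Z v$ contributes one triangle $\hull(0,v,w)$. Here $w$ is one of the two vectors with $\det(v,w)=\pm1$ and $0<w_2<v_2$.
\end{ex}

\section{Relations between unimodular simplices}

\begin{thm}[Presentations]\label{thm:pres}
\begin{enumerate}
\item As an abelian group, $\I(H)$ is generated by the unimodular simplices, with the flip relations \eqref{eq:flip} as defining relations.
\item The group $\P_T(H)$ is generated by the translation classes of unimodular simplices of positive dimension, with the staircase relations \eqref{eq:stair} for $k,l\geq1$ as defining relations.
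\end{enumerate}
\end{thm}
\begin{proof}
In each case the abstractly presented group maps to the group in question. By Theorems \ref{thm:ring} and \ref{thm:main}, it suffices to show that the abstract group is generated by the translates of the $\Delta_\theta$ in (1), and by $\B_n$ in (2).

\smallskip
(1) Let $A$ be a coset of a pure subgroup. Take the subgroup of the abstract group generated by the simplices in $A$, and divide by those in $A$ of smaller dimension than $A$. The result is a quotient of $S(A)$, so it is generated by $\cS(A)$. Induction on the dimension finishes the proof.

\smallskip
(2) Let $G\neq0$ be pure. Let $R(G)$ be the subgroup of the abstract group generated by the simplices with direction contained in $G$, divided by those among them of dimension less than $\rank G$. In $R(G)$, the staircase relations say that the maximal simplices of a staircase triangulation sum to zero whenever both factors have positive dimension.

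We first derive the flip relations in $R(G)$. Take $a,b,c,d,Y$ as in \eqref{eq:flip}, with direction $G$. Consider the prism $\hull(Y,a,c)+\hull(0,b-a)$. Its staircase triangulations for the vertex orders $(Y,a,c)$ and $(Y,c,a)$ agree except for two maximal simplices each. These are $abdY$ and $acdY$ for the first order, and $bcdY$ and $abcY$ for the second. Subtracting the two relations gives (S).

By Corollary \ref{cor:simple}, we therefore have a translation invariant surjection $\Ib(G)\cong S(G)\to R(G)$. It kills the Minkowski sum of any two transverse simplices of positive dimension.

Let $\theta=(\theta',\tau)$ have $G_\theta=G$ and length at least $2$. Apply Lemma \ref{lem:BK} to $Q_{\theta'}$ in $G_{\theta'}\neq0$. It shows that $Q_\theta=Q_{\theta'}+\Delta_\tau$ is a combination of such Minkowski sums in $\Ib(G)$. So $Q_\theta$ maps to zero. By Lemma \ref{lem:products}, the group $R(G)$ is generated by the $\Delta_\tau$ with $\tau\in\cT(G)$. We conclude by induction on the dimension.
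\end{proof}

We call a function on integral polytopes with values in an abelian group a \emph{valuation} if it extends additively to $\I(H)$. By \cite{McM09}, this agrees with the usual definition.

\begin{cor}
A function on the unimodular simplices extends to a valuation if and only if it respects the flip relations, and the extension is unique. A valuation can be prescribed arbitrarily on the translates of the $\Delta_\theta$ and is determined by these values. The same holds for translation invariant valuations and the $\Delta_\theta$ themselves.
\end{cor}
\begin{proof}
This restates Theorem \ref{thm:pres} (1) and Theorem \ref{thm:ring} (1).
\end{proof}

\section{Bases with additional properties}

Let $*$ denote reflection in the origin. If $a,b$ are part of a basis and $T=\hull(0,a,a+b)$, then $*T$ is a translate of $\hull(0,b,a+b)$. The staircase relation for $k=l=1$ reads
\begin{equation}\label{eq:hexagon}
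T+*T=\hull(0,a)+\hull(0,b)+\hull(0,a+b)\qquad\text{in }\P_T(H).
\end{equation}

\begin{thm}\label{thm:limits}
Let $\B$ be a basis for $\P_T(\Z^n)$ consisting of translation classes of polytopes.
\begin{enumerate}
\item If $n\geq3$, then some member of $\B$ has a face of positive dimension that is not in $\B$.
\item If $n\geq2$, then $\B$ is not invariant under $\GL_n(\Z)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Suppose that $\B$ is closed under taking faces of positive dimension. Let $G$ be pure and $\ker\phi=G$. Then $F_\phi$ induces a retraction $\P_T(\Z^n)\to\P_T(G)$. It sends each member of $\B$ to zero or to a member with direction in $G$. So the members with direction in $G$ form a basis for $\P_T(G)$. In particular, we may assume $n=3$. Moreover, $\B$ contains a polygon, because segments are fixed by $*$ and triangles are not.

Define a homomorphism $\alpha\colon\P_T(\Z^3)\to\Z$ by sending each polygon in $\B$ to its normalized lattice area and all other members to zero. Then $\alpha$ vanishes on all segments, by the previous paragraph applied in rank one. Hence the sum
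\[\nu(P)=\sum_{\phi\text{ primitive}}\alpha(F_\phi(P))\cdot\phi\in\Hom(\Z^3,\Z)\]
is finite and defines a homomorphism on $\P_T(\Z^3)$.

The map $\nu$ vanishes on segments. It vanishes on polygons, where the terms for $\phi$ and $-\phi$ cancel. If $B\in\B$ has dimension three, then all its facets lie in $\B$. So $\nu(B)=0$ by Minkowski's relation: the outer unit normals weighted by the facet areas sum to zero. Thus $\nu=0$.

The four primitive outer normals of a unimodular tetrahedron sum to zero, and up to scaling this is the only linear relation between them. Therefore $\alpha$ takes the same value on its four facets. For a basis $a,b,c$, the tetrahedra
\[\hull(0,a,a+b,a+b+c)\quad\text{and}\quad\hull(0,b,a+b,a+b+c)\]
share a facet. This gives $\alpha(T)=\alpha(*T)$ for $T=\hull(0,a,a+b)$. But \eqref{eq:hexagon} gives $\alpha(T)=-\alpha(*T)$. So $\alpha$ vanishes on all unimodular triangles, and by Lemma \ref{lem:BK} on all polygons. This contradicts the fact that $\B$ contains a polygon.

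\smallskip
(2) Suppose that $\B$ is invariant, and let $v$ be primitive. The stabilizer of $v$ permutes the finitely many members of $\B$ in the expansion of $\hull(0,v)$. So it preserves the finite set of their edge vectors. A vector not parallel to $v$ has an infinite orbit under this stabilizer, as transvections show. Hence these members are segments parallel to $v$. Since $\B$ is a basis, it follows that $\hull(0,v)\in\B$.

The involution $*$ permutes $\B$ and fixes every segment. So each segment has an even coefficient in the expansion of $T+*T$. This contradicts \eqref{eq:hexagon}.
\end{proof}

\begin{rmk}
The argument for (1) is specific to $\P_T(H)$. We do not know whether $\I(H)$ has a translation invariant $\Z$-basis of unimodular simplices that is closed under taking faces.
\end{rmk}

\end{document}
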